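# A short proof of Thaddeus's wall-crossing theorem for parabolic Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thaddeus proved that the moduli spaces of full-flag parabolic Higgs bundles on the two sides of a wall differ by a Mukai elementary transformation. We give a shorter proof. On the closure of the graph of the wall-crossing map, semicontinuity gives maps in both directions between the two universal families. Their composite is a function that generates the pulled-back ideals of both exceptional loci. It follows quickly that the closure of the graph is the blow-up of each moduli space.

## 1. Introduction

Let $M^-$ and $M^+$ be moduli spaces of parabolic Higgs bundles for weights in adjacent chambers. Thaddeus [T1] showed that they contain dual projective bundles $P^-$ and $P^+$, and that the blow-ups along these are isomorphic. The common exceptional divisor is the incidence variety. This is an elementary transformation in the sense of Mukai [Muk].

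**Known proofs.** The simplest complete proof I know is the original one. It has three parts.

1. It develops the deformation theory of a parabolic Higgs bundle with a subobject, in order to embed $P^\pm$ and find its normal bundle [T1, (3.6), (5.6)].
2. It constructs an elementary modification of the universal family on the blow-up, and identifies the new fibres by a Čech computation [T1, §4, (6.1)].
3. It embeds both blow-ups in $M^-\times M^+$, leaving a check on tangent vectors to the reader [T1, (6.2)].

Modifying the universal family is also the method used for related moduli problems in [T2, EG, GGM, AB] and, recently, [V]. A second route to results of this kind uses local quiver models [AS, D], which rest on formality and slice theorems.

**What is new.** The theorem is Thaddeus's; the new part is the proof. We start where his proof ends, with the closure $\Gamma\subset M^-\times M^+$ of the graph. It already carries both universal families, and locally there are maps
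$$b:\mathcal E\to\mathcal F,\qquad a:\mathcal F\to\mathcal E,\qquad ab=t\cdot\mathrm{id},\quad ba=t\cdot\mathrm{id}.$$
The function $t$ cuts out the preimage of $P^-$ and the preimage of $P^+$, as schemes. So $\Gamma$ maps to both blow-ups. These maps are finite and birational, hence isomorphisms.

The isomorphism of blow-ups is thus obtained without modifying any family and without computing any tangent space, normal bundle or extension class. The normal bundle is read off afterwards from one diagram. The deformation theory of subobjects is not needed at all.

We use one foundational fact that [T1] does not: the Hitchin map is proper. Yokogawa proved this, by Langton's method, in the paper that constructs the moduli space [Y1]. It concerns one moduli space at a time, and it serves here only as a substitute for projectivity.

**Borrowed ideas.** Comparing two limits of a family through a nonzero homomorphism is the classical separatedness argument (see [L]). Pairs of maps with $ab=ba=t$ are Eisenbud's matrix factorizations [E], and they also underlie S-completeness in [AHH]. The description of $P^\pm$ as a set follows [BH, T1]. The diagram in Step 5 is a counterpart of [T1, (4.1)], and the orthogonality there is Thaddeus's observation. These are all proved below.

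## 2. Setting and statement

Fix a smooth connected complex projective curve $C$ of genus $g$ and a reduced divisor $D=p_1+\dots+p_n$, with $n\ge1$ and $e:=2g-2+n\ge0$. Fix a rank $r$ and a degree $d$.

An *object* is a vector bundle $E$ on $C$, of any rank, with flags
$$0=E_{i,0}\subseteq E_{i,1}\subseteq\dots\subseteq E_{i,r}=E_{p_i}$$
and a Higgs field $\phi:E\to E\otimes K(D)$ whose residue sends $E_{i,j}$ into $E_{i,j-1}$. We allow repetitions in the flags so that subobjects need no reindexing.

Morphisms preserve each $E_{i,j}$ and commute with the Higgs fields. A sequence is *exact* if it is exact on the bundles and on each step of the flags. A *subobject* is a $\phi$-invariant subbundle with the intersected flags. A *family* over a finite type scheme $S$ consists of the same data on $C\times S$, with flags of subbundles.

The *type* of $E$ is $\sigma=(\operatorname{rk}E,\deg E,(\nu_{ij}))$, where $\nu_{ij}=\dim E_{i,j}/E_{i,j-1}$. Weights $1>\alpha_{i1}>\dots>\alpha_{ir}\ge0$ define the slope
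$$\mu_\alpha(\sigma)=\Big(\deg E+\sum\nu_{ij}\alpha_{ij}\Big)\Big/\operatorname{rk}E,$$
and hence stability and semistability. A *subtype* of $\sigma$ is a type of smaller positive rank with multiplicities at most $\nu_{ij}$. We call $\alpha$ *generic* for $\sigma$ if no subtype has the same slope as $\sigma$.

### Standard facts

None of the following involves a change of weights.

**(F1) Stability.** The semistable objects of a given slope, together with $0$, form an abelian category with the exact sequences above. Its simple objects are the stable ones, and their endomorphisms are scalars. Stability is open in families.

**(F2) Ext groups** ([Y2]; see also [GGM, §2.2]). Let $\operatorname{Ext}^k(E,F)$ be the hypercohomology of
$$\operatorname{ParHom}(E,F)\to\operatorname{SParHom}(E,F)\otimes K(D),\qquad u\mapsto u\phi_E-\phi_Fu.$$
The two sheaves consist of the maps sending each $E_{i,j}$ into $F_{i,j}$ and into $F_{i,j-1}$, respectively. Then $\operatorname{Ext}^0=\operatorname{Hom}$. The group $\operatorname{Ext}^1$ classifies extensions, also in families: the cocycle records how local splittings fail to agree and fail to commute with $\phi$. Serre duality gives functorial isomorphisms $\operatorname{Ext}^k(E,F)\cong\operatorname{Ext}^{2-k}(F,E)^*$.

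**(F3) Moduli** ([Y1, Y2]; see also [BY, §2.1]). Let $\sigma$ have rank $\rho$ and all $\nu_{ij}\le1$, and let $\alpha$ be generic for $\sigma$. The stable objects have a smooth quasi-projective moduli space, empty or of pure dimension $2+e\rho^2-n\rho$.

This space has a universal family, by the usual descent argument [N, §5.5]. Its $S$-points are families of stable objects, up to twisting by a line bundle on $S$. Its tangent space at $E$ is $\operatorname{Ext}^1(E,E)$, a family over $\mathbb C[\epsilon]/(\epsilon^2)$ being viewed as a self-extension of $E$.

The characteristic polynomial of $\phi$ defines the Hitchin map $\chi$ from the moduli space to $H_\rho=\bigoplus_{k=1}^\rho H^0(K(D)^k)$. This map is proper [Y1, §5].

**(F4) Base change** (cf. [Mum, §5]). For families $E,F$ over $S$, the complex in (F2) consists of vector bundles. Cohomology and base change therefore gives the following.

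- (a) The function $s\mapsto\dim\operatorname{Hom}(E_s,F_s)$ is upper semicontinuous.
- (b) If it is identically $0$, every morphism $E\to F$ vanishes, even when $S$ is not reduced.
- (c) If it is identically $1$ and $S$ is reduced, the morphisms form a line bundle $\mathcal Hom(E,F)$ on $S$, with fibres $\operatorname{Hom}(E_s,F_s)$.
- (d) If $\operatorname{Ext}^0$ and $\operatorname{Ext}^2$ vanish for all $s$, the spaces $\operatorname{Ext}^1(E_s,F_s)$ form a vector bundle compatible with base change. Its sections classify extensions over $S$.

### The wall

We study the full-flag type $\tau=(r,d,(1))$. Each subtype $\sigma$, of rank $\rho$ say, defines a *wall* $\mu_\alpha(\sigma)-\mu_\alpha(\tau)=0$. The coefficient of $\alpha_{ij}$ in this equation is $\nu_{ij}/\rho-1/r$, which is positive if $\nu_{ij}=1$ and negative if $\nu_{ij}=0$. So the wall determines $(\nu_{ij})$ up to complement, and each choice then determines the rank and degree. Thus exactly two subtypes, $\tau^+$ and $\tau^-=\tau-\tau^+$, define a given wall. Write $r^\pm$ for their ranks.

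Fix a point $\alpha^0$ on exactly one wall, with adjacent chambers $\Delta^\pm$. Choose the labels so that $\mu(\tau^\pm)>\mu(\tau)$ on $\Delta^\pm$. For every other subtype $\sigma$, the difference $\mu(\sigma)-\mu(\tau)$ has the same nonzero sign on $\Delta^+$, on $\Delta^-$ and at $\alpha^0$. In particular, $\alpha^0$ is generic for $\tau^+$ and $\tau^-$.

Let $M^\pm$ be the moduli space of type $\tau$ for $\Delta^\pm$. The objects stable in both chambers form a common open subscheme $M^\circ$. Let $N^\pm$ be the moduli space of type $\tau^\pm$ for $\alpha^0$, and put $N=N^+\times N^-$.

For $A\in N^+$ and $B\in N^-$, (F1) gives $\operatorname{Hom}(A,B)=\operatorname{Hom}(B,A)=0$. By duality both groups $\operatorname{Ext}^2$ vanish too. So there are dual vector bundles $U^\pm$ on $N$, with fibres
$$U^-_{(A,B)}=\operatorname{Ext}^1(B,A),\qquad U^+_{(A,B)}=\operatorname{Ext}^1(A,B).$$
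Since $A$ and $B$ share no weight, $\operatorname{ParHom}=\operatorname{SParHom}$ for them, and Riemann–Roch gives $\operatorname{rk}U^\pm=m:=e\,r^+r^-$.

Let $P^\pm=\mathbb PU^\pm$ be the bundles of lines. When they are nonempty, the dimension formula in (F3) gives
$$\dim M^\pm-\dim P^\pm=m-1.\tag{1}$$

Let $\mathcal A,\mathcal B$ be universal families on $N^+,N^-$. By (F4d), a line subbundle $L^{-1}\subset U^-_S$ amounts to a fibrewise nonsplit extension of $\mathcal B_S$ by $\mathcal A_S\otimes L$. Hence:

$(*)$ *An $S$-point of $P^-$ is a fibrewise nonsplit exact sequence of families $0\to A\to E\to B\to0$, with $A_s\in N^+$ and $B_s\in N^-$, up to isomorphism and twisting by a line bundle on $S$.*

The tautological sequence has subobject $\mathcal A(1)$ and quotient $\mathcal B$. The same description holds for $P^+$, with $A$ and $B$ exchanged.

By the Euler sequence, the relative cotangent bundle of $P^\pm\to N$ is $V^\pm=\ker(U^\mp(-1)\to\mathcal O)$. So $\mathbb PV^-$ and $\mathbb PV^+$ both equal the incidence variety
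$$I=\{([x],[y])\in P^-\times_NP^+:\langle x,y\rangle=0\}.$$

**Theorem** (Thaddeus [T1, (5.6), (6.1), (6.2)]).

1. *Taking the middle term of an extension defines closed embeddings $P^\pm\to M^\pm$, each with complement $M^\circ$.*
2. *The normal bundle of $P^\pm$ is $V^\pm$. At a point $0\to A\xrightarrow{\iota}E\xrightarrow{q}B\to0$ of $P^-$, the identification is induced by*
$$\kappa=q_*\iota^*:\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(A,B),$$
*and symmetrically for $P^+$. Thus the blow-up $\widetilde M^\pm$ of $M^\pm$ along $P^\pm$ has exceptional divisor $I$.*
3. *The identity of $M^\circ$ extends to an isomorphism $\widetilde M^-\cong\widetilde M^+$ that restricts to the identity of $I$.*

## 3. Proof

Every step is symmetric in the two signs, so we usually treat only the minus sign.

### Step 1. Objects and homomorphisms

Let $\mathcal C$ be the abelian category of $\alpha^0$-semistable objects with the slope of $\tau$. By the choice of $\alpha^0$, an object of type $\tau$ lies in $M^-$ exactly when it lies in $\mathcal C$ and has no subobject of type $\tau^-$. In particular, the simple objects of type $\tau$ lie in $M^\circ$.

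A non-simple $E\in M^-$ has a subobject $A$ of type $\tau^+$, so it is not in $M^+$. Both $A$ and $B=E/A$ are simple, because $\alpha^0$ is generic for their types. In any extension of $B$ by $A$, a second proper nonzero subobject in $\mathcal C$ is the same as a splitting. So $M^-\setminus M^\circ$ consists exactly of the nonsplit extensions of some $B\in N^-$ by some $A\in N^+$, and each has $A$ as its only proper nonzero subobject in $\mathcal C$.

**Lemma.** *Let $E\in M^-$ and $F\in M^+$ admit nonzero maps $b:E\to F$ and $a:F\to E$. Then either $E\cong F\in M^\circ$, or there are nonsplit sequences*
$$0\to A\xrightarrow{\iota}E\xrightarrow{q}B\to0,\qquad 0\to B\xrightarrow{\iota'}F\xrightarrow{q'}A\to0\tag{2}$$
*with $(A,B)\in N$, $b=\iota'q$ and $a=\iota q'$. In both cases $\operatorname{Hom}(E,F)$ and $\operatorname{Hom}(F,E)$ are one-dimensional.*

*Proof.* The case $E\cong F$ is clear. Otherwise, since the ranks are equal, a nonzero map in either direction is neither injective nor surjective in $\mathcal C$. It therefore identifies the unique proper nonzero quotient of its source with the unique proper nonzero subobject of its target. These are simple, so the map is unique up to a scalar. ∎

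### Step 2. The embeddings

The tautological extension defines a morphism $f:P^-\to M^-$ with image $M^-\setminus M^\circ$.

Suppose two $S$-points of $P^-$ have the same image. By $(*)$, after twisting they are sequences $0\to A_k\to E\to B_k\to0$, for $k=1,2$, with the same middle term. The composites $A_1\to B_2$ and $A_2\to B_1$ vanish by (F4b). So $A_1=A_2$ inside $E$, and the two points agree. Thus $f$ is a monomorphism.

The map $\chi\circ f$ is the composite
$$P^-\to N\to H_{r^+}\times H_{r^-}\to H_r,$$
where the last arrow multiplies monic polynomials. The first two arrows are proper. The last is finite, since it is homogeneous for positive gradings and only the origin maps to the origin. Hence $f$ is proper.

A proper monomorphism is a closed embedding. This proves part 1.

### Step 3. One equation for both exceptional loci

Let $\Gamma\subset M^-\times M^+$ be the closure of the diagonal copy of $M^\circ$, with its reduced structure. The projections $\pi_\pm:\Gamma\to M^\pm$ are isomorphisms over $M^\circ$. They are proper, because $\Gamma$ is closed in $M^-\times_{H_r}M^+$. Let $\mathcal E$ and $\mathcal F$ be the pull-backs to $\Gamma$ of the universal families on $M^-$ and $M^+$.

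By semicontinuity, every point $(E,F)\in\Gamma$ admits nonzero maps in both directions. By the Lemma and (F4c),
$$L_a=\mathcal Hom(\mathcal F,\mathcal E)\qquad\text{and}\qquad L_b=\mathcal Hom(\mathcal E,\mathcal F)$$
are line bundles on $\Gamma$. Composition gives a map
$$L_a\otimes L_b\to\mathcal Hom(\mathcal E,\mathcal E)=\mathcal O_\Gamma,$$
which is nonzero exactly on the dense open set $M^\circ$. Its zero scheme $T$ is therefore an effective Cartier divisor, and
$$\mathcal O_\Gamma(-T)\cong L_a\otimes L_b.\tag{3}$$
For local generators $a$ and $b$ we have $ab=t\cdot\mathrm{id}$, where $t$ is a local equation of $T$. Also $ba=t\cdot\mathrm{id}$, since this holds over $M^\circ$.

**Claim.** *As subschemes of $\Gamma$, we have $\pi_-^{-1}(P^-)=T=\pi_+^{-1}(P^+)$.*

*Proof.* The question is local on $\Gamma$. Over $T$ we have a complex
$$\cdots\xrightarrow{b}\mathcal F\xrightarrow{a}\mathcal E\xrightarrow{b}\mathcal F\xrightarrow{a}\cdots.$$
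By (2) it is exact at every point, both on the bundles and on each step of the flags. In a pointwise exact complex of vector bundles, the images are subbundles, equal the kernels, and commute with base change. This follows from Nakayama's lemma and does not require a reduced base. So
$$0\to\operatorname{im}a\to\mathcal E|_T\to\operatorname{im}b\to0$$
is an exact sequence of families over $T$, whose fibres are the first sequence in (2). By $(*)$, the map $T\to M^-$ factors through $P^-$.

Conversely, put $S=\pi_-^{-1}(P^-)$. By $(*)$, the family $\mathcal E|_S$ has a subfamily $A$ with fibres in $N^+$. Each $A_s$ is simple, and $\mathcal F_s$ has no subobject of type $\tau^+$, so $\operatorname{Hom}(A_s,\mathcal F_s)=0$. By (F4b), $b$ vanishes on $A$. Hence $t\cdot\mathrm{id}_A=ab|_A=0$, so $t=0$ on $S$. ∎

### Step 4. The graph is the blow-up

By the Claim and the universal property of blowing up, $\pi_-$ lifts to a proper morphism
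$$\beta:\Gamma\to\widetilde M^-,$$
under which the exceptional divisor pulls back to $T$. We show that $\beta$ has finite fibres.

Let $Y$ be the reduced fibre over a point of the exceptional divisor. That point lies over an extension $E$ of $B$ by $A$. By the Lemma, $Y$ is a closed subvariety of $\{E\}\times\mathbb P\operatorname{Ext}^1(A,B)$.

Twisting $\mathcal E$ or $\mathcal F$ by a line bundle does not change $L_a\otimes L_b$. So we may assume that over $Y$ the family $\mathcal E$ is constant and $\mathcal F$ is the tautological extension
$$0\to B\otimes\mathcal O_Y(1)\to\mathcal F\to A\to0.$$
The composites
$$\mathcal F\to A\to E\qquad\text{and}\qquad E\otimes\mathcal O_Y(1)\to B\otimes\mathcal O_Y(1)\to\mathcal F$$
are nonzero at every point of $Y$. Thus $L_a|_Y\cong\mathcal O_Y$ and $L_b|_Y\cong\mathcal O_Y(1)$. By (3), the line bundle $\mathcal O(-T)|_Y$ is ample. It is also trivial, since $\mathcal O(-T)$ is a pull-back by $\beta$. So the projective variety $Y$ is finite.

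Hence $\beta$ is finite. It is an isomorphism over $M^\circ$, which is dense in both source and target. The source is reduced and the target is smooth, hence normal. Therefore $\beta$ is an isomorphism. By symmetry,
$$\widetilde M^-\cong\Gamma\cong\widetilde M^+,\tag{4}$$
and both exceptional divisors correspond to $T$.

### Step 5. The exceptional divisor

Let $E\in P^-$ have extension class $x$, and let $v\in T_EM^-$ be a vector not tangent to $P^-$. Its normal direction is a point of the exceptional divisor, and so by (4) a point $(E,F)\in T$. We claim:

$(**)$ *$F$ is the extension with class $\kappa(v)$. In particular, $\kappa(v)\ne0$.*

The vector $v$ lifts to a tangent vector of the blow-up at this point, transverse to the exceptional divisor. Restrict $\mathcal E,\mathcal F,a,b$ to the lift. We get families $E_\epsilon,F_\epsilon$ over $\mathbb C[\epsilon]/(\epsilon^2)$, and after rescaling $a$ we have $ab=\epsilon$. Modulo $\epsilon$, write $b=\iota'q$ and $a=\iota q'$ as in (2).

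Let $W\subset E_\epsilon$ be the preimage of $A\subset E$. Since $b$ kills $A$ modulo $\epsilon$, we have $b|_W=\epsilon h$ for a morphism $h:W\to F$. Consider the diagram
$$\begin{array}{ccccccccc}
0&\to&E&\xrightarrow{\ \epsilon\ }&W&\longrightarrow&A&\to&0\\
&&\downarrow{\scriptstyle q}&&\downarrow{\scriptstyle h}&&\|\\
0&\to&B&\xrightarrow{\ \iota'\ }&F&\xrightarrow{\ q'\ }&A&\to&0.
\end{array}$$
The left square commutes because $b(\epsilon s)=\epsilon\,\iota'q(s)$. The right square commutes because $\epsilon\,\iota q'h(w)=ab(w)=\epsilon w$. The top row has class $\iota^*v$, so the bottom row has class $q_*\iota^*v=\kappa(v)$. The bottom row is nonsplit, and this proves $(**)$.

It follows that $\ker\kappa\subseteq T_EP^-$, so $\kappa$ has rank at least $m-1$ by (1). On the other hand $q^*x=0$, since an extension splits when pulled back along its own projection. Hence for every $v$,
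$$\langle x,\kappa(v)\rangle=\langle q^*x,\iota^*v\rangle=0.$$
So $\operatorname{im}\kappa\subseteq x^\perp$, a space of dimension $m-1$. Both inclusions are therefore equalities.

Applied to the tautological sequence, $\kappa$ is a bundle map $TM^-|_{P^-}\to U^+(-1)$. We have shown that its kernel is $TP^-$ and its image is $V^-$. This proves part 2.

Finally, $(**)$ says that the composite
$$I=\mathbb PV^-\subset\widetilde M^-\cong\Gamma\subset M^-\times M^+$$
sends $([x],[y])$ to the pair of extensions with classes $x$ and $y$. By symmetry, the same holds for $I=\mathbb PV^+\subset\widetilde M^+$. Since $I$ is reduced, the isomorphism (4) restricts to the identity of $I$. This proves part 3. ∎

**Remark.** The proof assumes neither irreducibility of the moduli spaces nor a lower bound on $m$. If $m=0$, then $P^\pm$ is empty. If $m=1$, as for $r=2$, $g=0$, $n=3$, then $P^\pm$ is a union of components of $M^\pm$; blowing up removes them, and $I$ is empty. If $m\ge2$, then $M^\circ$ is dense in both moduli spaces by (1), and (4) resolves a birational map between them.

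## References

- [AB] D. Arcara and A. Bertram, *Bridgeland-stable moduli spaces for K-trivial surfaces*, with an appendix by M. Lieblich, J. Eur. Math. Soc. 15 (2013); arXiv:0708.2247.
- [AHH] J. Alper, D. Halpern-Leistner and J. Heinloth, *Existence of moduli spaces for algebraic stacks*, Invent. Math. 234 (2023).
- [AS] E. Arbarello and G. Saccà, *Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties*, Adv. Math. 329 (2018).
- [BH] H. U. Boden and Y. Hu, *Variations of moduli of parabolic bundles*, Math. Ann. 301 (1995), 539–559.
- [BY] H. U. Boden and K. Yokogawa, *Moduli spaces of parabolic Higgs bundles and parabolic K(D) pairs over smooth curves, I*, Internat. J. Math. 7 (1996), 573–598.
- [D] B. Davison, *Purity and 2-Calabi–Yau categories*, arXiv:2106.07692.
- [E] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.
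- [EG] G. Ellingsrud and L. Göttsche, *Variation of moduli spaces and Donaldson invariants under change of polarization*, J. reine angew. Math. 467 (1995); arXiv:alg-geom/9410005.
- [GGM] O. García-Prada, P. B. Gothen and V. Muñoz, *Betti numbers of the moduli space of rank 3 parabolic Higgs bundles*, Mem. Amer. Math. Soc. 187 (2007); arXiv:math/0411242.
- [L] S. G. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975), 88–110.
- [Muk] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984), 101–116.
- [Mum] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.
- [N] P. E. Newstead, *Introduction to Moduli Problems and Orbit Spaces*, Tata Institute, 1978.
- [T1] M. Thaddeus, *Variation of moduli of parabolic Higgs bundles*, J. reine angew. Math. 547 (2002), 1–14; arXiv:math/0003222. Numbering follows the arXiv version.
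- [T2] M. Thaddeus, *Stable pairs, linear systems and the Verlinde formula*, Invent. Math. 117 (1994), 317–353.
- [V] N. Vilches, *Some examples of moduli spaces on surfaces via wall-crossing*, arXiv:2509.10269.
- [Y1] K. Yokogawa, *Compactification of moduli of parabolic sheaves and moduli of parabolic Higgs sheaves*, J. Math. Kyoto Univ. 33 (1993), 451–504.
- [Y2] K. Yokogawa, *Infinitesimal deformation of parabolic Higgs sheaves*, Internat. J. Math. 6 (1995), 125–148.
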